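\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\tz}{\Theta}
\newcommand{\ls}{\lesssim}

\title{Interpolation of Smoothness Spaces Built on Morrey Spaces:\\
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the theorem of Yuan, Sickel and Yang on the $\pm$-interpolation of
Triebel-Lizorkin-type, Besov-Morrey and Besov-type spaces. The formulas for the first two
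scales are proved for all parameters, including the quasi-Banach and endpoint cases, by one
explicit factorization of wavelet coefficients. The formula for Besov-type spaces is false
as stated. The parameters for which it holds are determined exactly, and the same
factorization covers all of them.
\end{abstract}

\section{Introduction}

In this article, we consider three scales of smoothness spaces built on Morrey spaces:
the Triebel-Lizorkin-type spaces $F^{s,\tau}_{p,q}(\rn)$, the Besov-Morrey spaces
$\cn^s_{u,p,q}(\rn)$ and the Besov-type spaces $B^{s,\tau}_{p,q}(\rn)$.
For $0<p\le u\le\infty$, the \emph{Morrey space} $\cm^u_p(\rn)$ consists of the measurable
functions $g$ with
\[
\|g\|_{\cm^u_p}:=\sup_{B\ \mathrm{ball}}|B|^{1/u-1/p}\,\|g\|_{L_p(B)}<\infty .
\]
Given $\tz\in(0,1)$ and two sets of parameters, indexed by $0$ and $1$, we always put
\begin{equation}\label{par}
\Big(s,\tau,\frac1p,\frac1q,\frac1u\Big)
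:=(1-\tz)\Big(s_0,\tau_0,\frac1{p_0},\frac1{q_0},\frac1{u_0}\Big)
+\tz\Big(s_1,\tau_1,\frac1{p_1},\frac1{q_1},\frac1{u_1}\Big).
\end{equation}

Morrey spaces do not interpolate as Lebesgue spaces do. This became clear in the 1990s
through examples of Ruiz and Vega \cite{rv} and of Blasco, Ruiz and Vega \cite{brv}.
Later, Lemari\'e-Rieusset \cite{lr} identified $p_0u_1=p_1u_0$ as the decisive condition.
Under this condition, Lu, Yang and Yuan \cite{lyy} showed that the $\pm$-method
$\langle\cdot,\cdot,\tz\rangle$ of Gustavsson and Peetre \cite{gp} produces $\cm^u_p(\rn)$.
In 2015, Yuan, Sickel and Yang \cite[Theorem 2.12]{ysy} stated the following counterparts
for smoothness spaces:
\begin{align}
\big\langle F^{s_0,\tau_0}_{p_0,q_0}(\rn),F^{s_1,\tau_1}_{p_1,q_1}(\rn),\tz\big\rangle
 &=F^{s,\tau}_{p,q}(\rn) &&\text{if } \tau_0p_0=\tau_1p_1,\label{F}\\
\big\langle \cn^{s_0}_{u_0,p_0,q_0}(\rn),\cn^{s_1}_{u_1,p_1,q_1}(\rn),\tz\big\rangle
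 &=\cn^{s}_{u,p,q}(\rn) &&\text{if } p_0u_1=p_1u_0,\label{N}\\
\big\langle B^{s_0,\tau_0}_{p_0,q_0}(\rn),B^{s_1,\tau_1}_{p_1,q_1}(\rn),\tz\big\rangle
 &=B^{s,\tau}_{p,q}(\rn) &&\text{if } \tau_0p_0=\tau_1p_1.\label{B}
\end{align}
After passing to wavelet coefficients, their argument has three ingredients.
The first is the computation of Calder\'on products by Yang, Yuan and Zhuo \cite{yyz},
modelled on the level-set argument of Frazier and Jawerth \cite[Section 8]{fj}.
The second is Nilsson's theorem \cite[Theorem 2.1]{n} on abstract quasi-Banach lattices.
The third is the identification of a Gagliardo closure.

We give a proof which quotes none of these and uses no maximal inequality at the level of
coefficients. The only result taken from the literature is the wavelet isomorphism
(Proposition \ref{wave}), a statement about one space at a time which is also the starting
point of \cite{ysy}. The outcome is as follows.
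\begin{itemize}
\item Formulas \eqref{F} and \eqref{N} are proved in their full generality.
\item Formula \eqref{B} cannot be proved in its full generality, because it is false.
For finite $p_0$ and $p_1$, it fails precisely when
\[
0<\tau_0p_0=\tau_1p_1\le1\qquad\text{and}\qquad p_0/q_0\ne p_1/q_1 .
\]
We prove \eqref{B} in every case in which it is true, infinite exponents included, and
give a counterexample in every other case. We know of no earlier record of this failure.
\end{itemize}

The proof rests on writing a non-negative sequence $x$, indexed by dyadic cubes, as a
geometric mean of the two sequences
\[
x^{q/q_i}\,w^{p/p_i-q/q_i},\qquad i\in\{0,1\}.
\]
In the main case, $F^{s,\tau}_{p,q}(\rn)$ with $\tau<1/p$, the weight $w_Q$ is the
$\ell_q$-norm of $x$ over the ancestors of $Q$. Such partial sums are not our invention.
The closest earlier work is that of Hakim, Nogayama and Sawano \cite{hns}, who used partial
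sums of Littlewood-Paley blocks, together with a vector-valued maximal inequality, to compute
the second complex interpolation space of Triebel-Lizorkin-Morrey spaces with
$p_i,q_i\in(1,\infty)$. On wavelet coefficients, this weight is constant on each cube.
The required estimate is then pointwise and holds for all positive exponents.
The sources of the other ideas are named in Remark \ref{credit}.

\subsection*{Plan of the article}

Section \ref{results} states the main result, Theorem \ref{main}, and the three assertions on
sequence spaces from which it follows. All proofs are collected in Section \ref{proofs}.
The function spaces and their wavelet description are recalled in the Appendix.

\subsection*{Notation}

Let $\cq$ be the family of dyadic cubes $Q_{j,k}:=2^{-j}([0,1)^n+k)$, $j\in\zz$, $k\in\zz^n$.
For $Q=Q_{j,k}$, put $j_Q:=j$ and $j_Q^+:=\max\{j,0\}$, and let
$\cq^*:=\{Q\in\cq:\ j_Q\ge0\}$. The index $i$ always runs through $\{0,1\}$.
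Operations on sequences and inequalities between them are meant coordinatewise.
We use $1/\infty:=0$ and $0^0:=0$. We write $a\ls b$ if $a\le Cb$ with $C$ depending only on
the fixed parameters, and $\hookrightarrow$ for a continuous embedding.
Equalities of spaces include the equivalence of the quasi-norms.

\section{Interpolation by the $\pm$-method}\label{results}

\subsection{The main result}

\begin{definition}
Let $(X_0,X_1)$ be a quasi-Banach couple and $\tz\in(0,1)$. The space
$\langle X_0,X_1,\tz\rangle$ consists of all sums $a=\sum_{k\in\zz}a_k$, convergent in
$X_0+X_1$, with $a_k\in X_0\cap X_1$ and
\begin{equation}\label{pm}
\Big\|\sum_{k\in K}\varepsilon_k\,2^{k(i-\tz)}a_k\Big\|_{X_i}\le C,\qquad i\in\{0,1\},
\end{equation}
for some $C$, all finite $K\subset\zz$ and all complex $\varepsilon_k$ with
$|\varepsilon_k|\le1$. The quasi-norm of $a$ is the infimum of $C$ over all such
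representations.
\end{definition}

A linear map on $X_0+X_1$ which is bounded from $X_i$ to $Y_i$ for both $i$ is bounded from
$\langle X_0,X_1,\tz\rangle$ to $\langle Y_0,Y_1,\tz\rangle$: one applies it to each $a_k$.

\begin{theorem}\label{main}
Let $\tz\in(0,1)$, $s_i\in\mathbb R$, $\tau_i\in[0,\infty)$, $p_i,q_i\in(0,\infty]$ and
$u_i\in[p_i,\infty]$, and define $s,\tau,p,q,u$ by \eqref{par}.

{\rm(i)} If $p_0,p_1<\infty$ and $\tau_0p_0=\tau_1p_1$, then the identity in \eqref{F} holds.

{\rm(ii)} If $p_0u_1=p_1u_0$, then the identity in \eqref{N} holds.

{\rm(iii)} Let $\tau_0/p_1=\tau_1/p_0$. Then the identity in \eqref{B} holds if and only if
at least one of the following conditions is satisfied:
\begin{enumerate}
\item[{\rm(a)}] $\tau_0=\tau_1=0$;
\item[{\rm(b)}] $\tau_0>1/p_0$ and $\tau_1>1/p_1$;
\item[{\rm(c)}] the vectors $(\tau_0,1/p_0,1/q_0)$ and $(\tau_1,1/p_1,1/q_1)$ are linearly
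dependent.
\end{enumerate}
Otherwise the left-hand side of \eqref{B} is a proper subspace of the right-hand side.
\end{theorem}

\begin{remark}
(i) The restriction $p_i<\infty$ in part (i) belongs to the definition of the $F$-spaces.
In part (iii), $\tau_0/p_1=\tau_1/p_0$ is the condition $\tau_0p_0=\tau_1p_1$, written so that
it also makes sense for infinite $p_i$.

(ii) The failure of \eqref{B} occurs already for Banach spaces. For example,
\[
\big\langle B^{0,1/4}_{2,2}(\rn),B^{0,1/4}_{2,\infty}(\rn),\tfrac12\big\rangle
\subsetneqq B^{0,1/4}_{2,4}(\rn).
\]
The error enters \cite{ysy} through the case $a=b$ of the Calder\'on product identity
\cite[Proposition 2.7]{ysy}, quoted there from \cite{yyz}. Proposition \ref{counter} below
disproves that case.
\end{remark}

\subsection{Sequence spaces and the Calder\'on product}

For a complex sequence $x=\{x_Q\}_{Q\in\cq^*}$ and $j\ge0$, put
$x_{[j]}:=\sum_{j_Q=j}|x_Q|\chi_Q$. The spaces $f^{s,\tau}_{p,q}$ (with $p<\infty$),
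$n^s_{u,p,q}$ and $b^{s,\tau}_{p,q}$ are defined by the finiteness of, respectively,
\begin{equation}\label{norms}
\begin{aligned}
\|x\|_{f^{s,\tau}_{p,q}}&:=\sup_{P\in\cq}|P|^{-\tau}
 \Big\|\,\big\|\{h_j\}_{j\ge j_P^+}\big\|_{\ell_q}\Big\|_{L_p(P)},\\
\|x\|_{n^{s}_{u,p,q}}&:=\Big\|\big\{\|h_j\|_{\cm^u_p}\big\}_{j\ge0}\Big\|_{\ell_q},\\
\|x\|_{b^{s,\tau}_{p,q}}&:=\sup_{P\in\cq}|P|^{-\tau}
 \Big\|\big\{\|h_j\|_{L_p(P)}\big\}_{j\ge j_P^+}\Big\|_{\ell_q},
\end{aligned}
\end{equation}
where $h_j:=2^{j(s+n/2)}x_{[j]}$.

From now on, $X_0$, $X_1$ and $X$ are three spaces from one of these scales, with the
parameters indexed by $0$, those indexed by $1$, and those in \eqref{par}.
The \emph{Calder\'on product} $X_0^{1-\tz}X_1^\tz$ (see \cite{c}) consists of all $x$ such that
\begin{equation}\label{prod}
|x|\le y^{1-\tz}z^\tz\qquad\text{for some non-negative } y\in X_0,\ z\in X_1 .
\end{equation}
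Its quasi-norm is the infimum of $\max\{\|y\|_{X_0},\|z\|_{X_1}\}$ over all such pairs.

\begin{lemma}\label{lattice}
For all parameters, $\langle X_0,X_1,\tz\rangle=X_0^{1-\tz}X_1^\tz\hookrightarrow X$.
\end{lemma}

\begin{proposition}\label{factor}
Consider the scale $f$ under the hypotheses of Theorem \ref{main}{\rm(i)}, the scale $n$ under
those of {\rm(ii)}, or the scale $b$ under those of {\rm(iii)} together with {\rm(a)},
{\rm(b)} or {\rm(c)}. Then $X\hookrightarrow X_0^{1-\tz}X_1^\tz$.
\end{proposition}

\begin{proposition}\label{counter}
Consider the scale $b$ with $\tau_0/p_1=\tau_1/p_0$. If none of {\rm(a)}, {\rm(b)} and
{\rm(c)} holds, then some $x\in X$ does not belong to $X_0^{1-\tz}X_1^\tz$.
\end{proposition}

\begin{remark}\label{credit}
Lemma \ref{lattice} is a special case of known results; see \cite{n}. We prove it directly,
using two devices which go back to \cite{gp}: level sets of a quotient, and averaging over
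signs. In the proof of Proposition \ref{factor}, Step 1 is the usual factorization for Besov
sequence spaces (compare \cite{ssv,yyz}). Inequality \eqref{tele} is
\cite[Lemma 2.17]{ns}, used in the same role in \cite{hns}. Step 3 is the stopping-time
argument of John and Nirenberg \cite{jn}; its conclusion is contained in \cite[Section 5]{fj}.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{lattice}}

The quasi-norms \eqref{norms} are monotone in $|x|$, and each coordinate $x\mapsto x_Q$ is a
bounded functional. By Fatou's lemma, they are lower semicontinuous under coordinatewise
convergence. With $\delta:=\min\{1,p_0,p_1,q_0,q_1\}$, Minkowski's inequality gives, for
finitely many sequences $\sigma_\nu$,
\begin{equation}\label{mink}
\Big\|\Big(\sum_\nu|\sigma_\nu|^\delta\Big)^{1/\delta}\Big\|_{X_i}^\delta
\le\sum_\nu\|\sigma_\nu\|_{X_i}^\delta .
\end{equation}
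H\"older's inequality, applied in $L_p$ and in $\ell_q$, gives
$\|y^{1-\tz}z^\tz\|_X\le\|y\|_{X_0}^{1-\tz}\|z\|_{X_1}^\tz$. This is the asserted embedding
into $X$. It remains to prove the equality.

\medskip\noindent{\em Step 1.} Suppose that \eqref{prod} holds. The sets
\[
E_k:=\{Q:\ x_Q\ne0,\ 2^k\le z_Q/y_Q<2^{k+1}\},\qquad k\in\zz,
\]
partition the support of $x$. The sequences $a_k:=x\chi_{E_k}$ satisfy
\[
|a_k|\le2^{(k+1)\tz}\,y\chi_{E_k}\qquad\text{and}\qquad
|a_k|\le2^{-k(1-\tz)}\,z\chi_{E_k}.
\]
Hence $a_k\in X_0\cap X_1$. As the $E_k$ are disjoint, \eqref{pm} holds with
$C=2\max\{\|y\|_{X_0},\|z\|_{X_1}\}$, and
\[
\Big\|x-\sum_{k=-M}^Na_k\Big\|_{X_0+X_1}
\le2^{-M\tz}\|y\|_{X_0}+2^{-N(1-\tz)}\|z\|_{X_1}\to0\qquad\text{as } M,N\to\infty .
\]

\noindent{\em Step 2.} Conversely, let $x=\sum_ka_k$ satisfy \eqref{pm}. Fix $i$ and a finite
set $K$. For $\varepsilon\in\{-1,1\}^K$, let $\sigma_\varepsilon$ be the sum in \eqref{pm}.
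If $\varepsilon'$ arises from $\varepsilon$ by reversing all signs except the $k$-th, then
$\sigma_\varepsilon+\sigma_{\varepsilon'}=\pm2\cdot2^{k(i-\tz)}a_k$. Therefore
$|2^{k(i-\tz)}a_k|^\delta\le|\sigma_\varepsilon|^\delta+|\sigma_{\varepsilon'}|^\delta$, and
averaging over $\varepsilon$ yields
\[
\max_{k\in K}\big|2^{k(i-\tz)}a_k\big|^\delta
\le\frac2{2^{\#K}}\sum_\varepsilon|\sigma_\varepsilon|^\delta .
\]
Apply \eqref{mink} and \eqref{pm}, and let $K$ increase to $\zz$. We find that
\[
y:=\sup_{k}2^{-k\tz}|a_k|\qquad\text{and}\qquad z:=\sup_{k}2^{k(1-\tz)}|a_k|
\]
satisfy $\|y\|_{X_0},\|z\|_{X_1}\le2^{1/\delta}C$. Convergence in $X_0+X_1$ implies
coordinatewise convergence, so
\[
|x|\le\sum_{k\in\zz}\min\big\{2^{k\tz}y,\ 2^{-k(1-\tz)}z\big\}\ls y^{1-\tz}z^\tz .
\]
For the last inequality, split the sum at $2^k=z_Q/y_Q$ in each coordinate with
$y_Qz_Q\neq0$ and sum two geometric series. This completes the proof. \qed

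\subsection{Proof of Proposition \ref{factor}}

We begin with three observations, which will also serve in the next subsection.

First, $2^{j(s+n/2)}$ is the weighted geometric mean of $2^{j(s_0+n/2)}$ and
$2^{j(s_1+n/2)}$. Absorbing these factors into $x$, $y$ and $z$ leaves \eqref{prod} unchanged.
We may therefore assume $s=s_0=s_1=-n/2$, so that $h_j=x_{[j]}$ in \eqref{norms}.

Second, let $v_0,v_1$ be linearly dependent vectors with non-negative entries and
$v:=(1-\tz)v_0+\tz v_1$. Then $v_i=\beta_iv$ with $\beta_i\ge0$ and
$(1-\tz)\beta_0+\tz\beta_1=1$; if $v=0$, take $\beta_i=1$. Let $\beta_i$ be these numbers for
$v_i=(\tau_i,1/p_i)$ in the scales $f$ and $b$, and for $v_i=(1/u_i,1/p_i)$ in the scale $n$.
The linear dependence is exactly our hypothesis. Let $\alpha_i$ be the corresponding numbers
for $v_i=1/q_i$. For finite exponents, $\alpha_i=q/q_i$ and $\beta_i=p/p_i$.

Third, in the scales $f$ and $b$, the choice $P=Q$ in \eqref{norms} shows that
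\begin{equation}\label{size}
|x|\le\|x\|_X\,e\quad\text{and}\quad|x|\le\|x\|_{X_i}\,e^{\beta_i},
\qquad\text{where } e_Q:=|Q|^{\tau-1/p}.
\end{equation}

Now let $x\ge0$ and $\|x\|_X\le1$. Given a weight $w$ which is positive on the support of $x$,
define
\begin{equation}\label{key}
x^{(i)}:=x^{\alpha_i}\,w^{\beta_i-\alpha_i}
\end{equation}
on that support, and $x^{(i)}:=0$ elsewhere. Whatever $w$ is, we have
$x=(x^{(0)})^{1-\tz}(x^{(1)})^\tz$. It thus suffices to choose $w$ such that
$\|x^{(i)}\|_{X_i}\ls1$.

\medskip\noindent{\em Step 1. The scale $n$, and the scale $b$ under {\rm(a)} or {\rm(c)}.}
In the scale $n$, put $M_j:=\|x_{[j]}\|_{\cm^u_p}$ and $w_Q:=x_Q/M_{j_Q}$. Then
$x^{(i)}_{[j]}=(x_{[j]})^{\beta_i}M_j^{\alpha_i-\beta_i}$ whenever $M_j\neq0$. Hence
\[
\big\|x^{(i)}_{[j]}\big\|_{\cm^{u_i}_{p_i}}=M_j^{\alpha_i}\qquad\text{and}\qquad
\|x^{(i)}\|_{X_i}=\|x\|_X^{\alpha_i}\le1 .
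\]
This also settles (a): we have $b^{s,0}_{p,q}=n^s_{p,p,q}$, because $\rn$ is the union of
$2^n$ orthants, each an increasing union of dyadic cubes.
Under (c), choose the $\beta_i$ for the triples $v_i=(\tau_i,1/p_i,1/q_i)$ instead, and take
$w:=x$. Then $x^{(i)}=x^{\beta_i}$ and $\|x^{(i)}\|_{X_i}=\|x\|_X^{\beta_i}\le1$.

\medskip\noindent{\em Step 2. The scale $f$ with $\tau<1/p$.} Put
\[
w_Q:=\big\|\{x_R\}_{R\in\cq^*,\,R\supset Q}\big\|_{\ell_q}\qquad\text{and}\qquad
G:=\big\|\{x_{[j]}\}_{j\ge0}\big\|_{\ell_q}.
\]
We claim that, pointwise on $\rn$,
\begin{equation}\label{point}
\big\|\{x^{(i)}_{[j]}\}_{j\ge0}\big\|_{\ell_{q_i}}\ls G^{\beta_i}.
\end{equation}
If $q_i=\infty$, this follows from $x_Q\le w_Q\le G$ on $Q$. If $q_i<\infty$, then $q<\infty$.
Fix a point of $\rn$ and, at that point, let $c_j:=(x_{[j]})^q$, $S_{-1}:=0$ and
$S_j:=c_0+\dots+c_j$. With $\gamma:=\beta_iq_i/q>0$, the $q_i$-th power of the left-hand side
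of \eqref{point} equals
\begin{equation}\label{tele}
\sum_{j:\,c_j>0}c_jS_j^{\gamma-1}\le\max\{1,1/\gamma\}\,\Big(\sum_jc_j\Big)^\gamma
=\max\{1,1/\gamma\}\,G^{\beta_iq_i}.
\end{equation}
The inequality is evident for $\gamma\ge1$. For $\gamma<1$, it follows from
$c_jS_j^{\gamma-1}\le\int_{S_{j-1}}^{S_j}t^{\gamma-1}\,dt$. This proves \eqref{point}.

Let $P\in\cq$. The levels $j\ge j_P^+$ contribute at most $|P|^\tau$ to $\|G\|_{L_p(P)}$.
For $0\le j<j_P$, \eqref{size} gives $x_{[j]}\le2^{jn(1/p-\tau)}$. These bounds grow
geometrically, so their $\ell_q$-norm is $\ls|P|^{\tau-1/p}$. Thus
$\|G\|_{L_p(P)}\ls|P|^\tau$, and
\[
\|G^{\beta_i}\|_{L_{p_i}(P)}=\|G\|_{L_p(P)}^{\beta_i}\ls|P|^{\tau_i}.
\]
By \eqref{point}, $\|x^{(i)}\|_{X_i}\ls1$.

\medskip\noindent{\em Step 3. The scale $f$ with $\tau=1/p$.}
Here $\tau_i=1/p_i$. Take $w:=e=1$, so that $x^{(i)}=x^{\alpha_i}\le1$ by \eqref{size}.
This suffices if $q_i=\infty$. Otherwise put $T_P:=\sum_{Q\in\cq^*,\,Q\subset P}x_Q^q\chi_Q$.
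We know that $\int_PT_P^{p/q}\le|P|$ for every $P\in\cq$, and we need
$\int_PT_P^{p_i/q_i}\ls|P|$.

With $L:=2^{q/p}$, Chebyshev's inequality gives $|\{T_R>L\}|\le|R|/2$ for every $R\in\cq$.
For $\lambda\ge0$, the set $\{T_P>\lambda\}$ is the disjoint union of the maximal dyadic cubes
$R\subset P$ for which $\sum_{Q\in\cq^*,\,R\subset Q\subset P}x_Q^q>\lambda$.
By maximality, $T_P\le\lambda+T_R$ on each such $R$. Consequently
\[
|\{T_P>\lambda+L\}|\le\tfrac12\,|\{T_P>\lambda\}| .
\]
Hence $|\{T_P>kL\}|\le2^{-k}|P|$ for all integers $k\ge0$, which implies the required bound.

\medskip\noindent{\em Step 4. The scale $f$ with $\tau>1/p$, and the scale $b$ under {\rm(b)}.}
In both cases, $\tau_i>1/p_i$. Take $w:=e$. By \eqref{size}, $x^{(i)}\le e^{\beta_i}$, and
\[
\|e^{\beta_i}\|_{X_i}=\sup_{P\in\cq}|P|^{1/p_i-\tau_i}
\big\|\{2^{-jn(\tau_i-1/p_i)}\}_{j\ge j_P^+}\big\|_{\ell_{q_i}}\ls1 .
\]
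This completes the proof of Proposition \ref{factor}. \qed

\subsection{Proof of Proposition \ref{counter}}

We keep the normalization and the notation of the previous subsection, with
$(\tau_i,1/p_i)=\beta_i(\tau,1/p)$. Since (a) fails, $\tau>0$.

Let $E\subset\cq^*$ and suppose that $x=e\chi_E$ satisfies \eqref{prod}.
By \eqref{size}, $z\le\|z\|_{X_1}e^{\beta_1}$. Since $e=(e^{\beta_0})^{1-\tz}(e^{\beta_1})^\tz$,
this forces $y\ge c\,e^{\beta_0}$ on $E$ for some $c>0$. It is therefore enough to find $E$
such that
\begin{equation}\label{goal}
e\chi_E\in X\qquad\text{and}\qquad e^{\beta_0}\chi_E\notin X_0 .
\end{equation}
We are free to interchange the indices $0$ and $1$, replacing $\tz$ by $1-\tz$.

\medskip\noindent{\em Step 1. One of the $\beta_i$ vanishes.}
Say $\beta_0=0$, that is, $\tau_0=0$ and $p_0=\infty$. Since (c) fails, $q_0<\infty$.
Take $E:=\{Q_{j,0}:\ j\ge0\}$. Then $\|(e\chi_E)_{[j]}\|_{L_p(\rn)}=2^{-jn\tau}$, and summing
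a geometric series gives $e\chi_E\in X$. On the other hand, $e^{\beta_0}\chi_E=\chi_E$ has
$L_\infty$-norm $1$ on every level, so it does not belong to $X_0$.

\medskip\noindent{\em Step 2. Both $\beta_i$ are positive.}
Since (b) fails, $0<\tau\le1/p$. Thus $p,p_0,p_1$ are finite and
$\kappa:=\tau p=\tau_ip_i\in(0,1]$. Since (c) fails, $p_0/q_0\ne p_1/q_1$. The number
\[
\frac pq=(1-\tz)\beta_0\,\frac{p_0}{q_0}+\tz\beta_1\,\frac{p_1}{q_1}
\]
lies strictly between these two, so we may assume $r_0:=q_0/p_0<r:=q/p<\infty$.
For $P\in\cq$, let $\mu_j(P)$ be the sum of $|Q|^\kappa$ over all $Q\in E$ with $Q\subset P$
and $j_Q=j$. By \eqref{norms},
\begin{equation}\label{mass}
\|e\chi_E\|_X^q=\sup_{P\in\cq}|P|^{-\kappa r}\sum_j\mu_j(P)^r,\qquad
\|e^{\beta_0}\chi_E\|_{X_0}^{q_0}=\sup_{P\in\cq}|P|^{-\kappa r_0}\sum_j\mu_j(P)^{r_0}.
\end{equation}

For $\nu\ge1$, put $m_\nu:=\nu^{-1/r_0}$. Choose integers $0=j_0<l_1\le j_1<l_2\le j_2<\cdots$
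such that
\[
2^{-n}m_\nu<2^{n(l_\nu-\kappa j_\nu)}\le m_\nu .
\]
This is possible with $l_\nu:=\lfloor\kappa j_\nu+n^{-1}\log_2m_\nu\rfloor$. Indeed,
$l_\nu\le j_\nu$ because $\kappa\le1$ and $m_\nu\le1$, while $l_\nu>j_{\nu-1}$ for large
$j_\nu$ because $\kappa>0$. Let $U:=[0,1)^n$. For each $\nu$, select one dyadic cube of side
$2^{-j_\nu}$ inside each of the $2^{nl_\nu}$ dyadic subcubes of $U$ of side $2^{-l_\nu}$.
Let $E$ be the set of all selected cubes.

We have $\mu_{j_\nu}(U)=2^{n(l_\nu-\kappa j_\nu)}>2^{-n}m_\nu$ and
$\sum_\nu m_\nu^{r_0}=\infty$. By \eqref{mass}, $e^{\beta_0}\chi_E\notin X_0$.

In the first supremum in \eqref{mass}, only cubes $P\subset U$ matter, since all cubes of $E$
lie in $U$. For such $P$,
\[
\mu_{j_\nu}(P)\le
\begin{cases}
m_\nu|P| &\text{if } j_P\le l_\nu,\\
2^{-n\kappa j_\nu}\le|P|^\kappa &\text{if } l_\nu<j_P\le j_\nu,\\
0 &\text{if } j_P>j_\nu .
\end{cases}
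\]
In the first case, $P$ contains the proportion $|P|$ of the cubes selected at stage $\nu$.
In the second case, it contains at most one of them, and this case occurs for at most one
$\nu$. Since $r>r_0$, $\kappa\le1$ and $|P|\le1$, we obtain
\[
\sum_j\mu_j(P)^r\le|P|^r\sum_{\nu\ge1}\nu^{-r/r_0}+|P|^{\kappa r}\ls|P|^{\kappa r}.
\]
Hence $e\chi_E\in X$. This proves \eqref{goal} and Proposition \ref{counter}. \qed

\subsection{Proof of Theorem \ref{main}}

Let $A_0$, $A_1$ and $A$ be the function spaces corresponding to $X_0$, $X_1$ and $X$, and let
$W_m$ and $R_m$ be the maps of Proposition \ref{wave}. They are also bounded between
$\langle A_0,A_1,\tz\rangle$ and $\langle X_0,X_1,\tz\rangle$.

If $f\in\langle A_0,A_1,\tz\rangle$, then $W_mf\in X$ by Lemma \ref{lattice}, so
$f=\sum_mR_mW_mf\in A$. Thus $\langle A_0,A_1,\tz\rangle\hookrightarrow A$ for all parameters.

In the situation of Proposition \ref{factor}, let $f\in A$. Then
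$W_mf\in X=\langle X_0,X_1,\tz\rangle$ by that proposition and Lemma \ref{lattice}.
Hence $f=\sum_mR_mW_mf\in\langle A_0,A_1,\tz\rangle$, with the corresponding estimate of
quasi-norms. This proves (i), (ii) and the sufficiency in (iii).

Finally, let $x$ be as in Proposition \ref{counter}. Then $R_1x\in A$. If $R_1x$ belonged to
$\langle A_0,A_1,\tz\rangle$, then $x=W_1R_1x$ would belong to
$\langle X_0,X_1,\tz\rangle=X_0^{1-\tz}X_1^\tz$, which is not the case.
This proves the remaining assertions of (iii). \qed

\section{Appendix -- Function spaces}

\subsection{Definitions}

Fix $\varphi_0\in C_c^\infty(\rn)$ with $\varphi_0(\xi)=1$ for $|\xi|\le1$ and
$\varphi_0(\xi)=0$ for $|\xi|\ge3/2$. For $j\ge1$, put
$\varphi_j:=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$. Let $\mathcal F$ denote the
Fourier transform.

\begin{definition}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p,q\in(0,\infty]$ and $u\in[p,\infty]$.
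The spaces $F^{s,\tau}_{p,q}(\rn)$ (with $p<\infty$), $\cn^s_{u,p,q}(\rn)$ and
$B^{s,\tau}_{p,q}(\rn)$ consist of all $f\in\mathcal S'(\rn)$ for which, respectively, the
first, second and third expression in \eqref{norms} is finite with
$h_j:=2^{js}|\mathcal F^{-1}(\varphi_j\mathcal Ff)|$. That expression is the quasi-norm of $f$.
\end{definition}

\subsection{Wavelets}

Let $\phi$ and $\psi_1,\dots,\psi_{2^n-1}$ be the scaling function and the wavelets of a
compactly supported orthonormal Daubechies system of class $C^N$ on $\rn$.
For $Q=Q_{j,k}\in\cq^*$ and $m\ge1$, put $\psi_{m,Q}:=2^{jn/2}\psi_m(2^j\cdot-k)$.
Put $\psi_{0,Q}:=\phi(\cdot-k)$ if $j=0$ and $\psi_{0,Q}:=0$ if $j>0$.
For $m\in\{0,\dots,2^n-1\}$, define
\[
W_mf:=\{\langle f,\psi_{m,Q}\rangle\}_{Q\in\cq^*}\qquad\text{and}\qquad
R_mx:=\sum_{Q\in\cq^*}x_Q\,\psi_{m,Q}.
\]
The series converges in $\mathcal S'(\rn)$. Any finitely many of the above function spaces lie
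in one space $B^{-\sigma}_{\infty,\infty}(\rn)$, on which the pairings are defined once
$N>\sigma$. Thus $W_m$ and $R_m$ are the same maps for all of these spaces.

\begin{proposition}\label{wave}
Let $A$ be one of the spaces $F^{s,\tau}_{p,q}(\rn)$, $\cn^s_{u,p,q}(\rn)$ and
$B^{s,\tau}_{p,q}(\rn)$, and let $X$ be the sequence space of the same type with the same
parameters. If $N$ is sufficiently large, depending on these parameters, then
$W_m:A\to X$ and $R_m:X\to A$ are bounded, $\sum_mR_mW_m$ is the identity on $A$, and
$W_1R_1$ is the identity on $X$.
\end{proposition}

This is the wavelet isomorphism theorem, written componentwise. For the $F$- and $B$-spaces,
see \cite[Theorem 4.12]{lsuyy}. For the $\cn$-spaces with $u<\infty$, see \cite{sa,ro}.
For $u=\infty$, one has $\cm^\infty_p(\rn)=L_\infty(\rn)$, so that
$\cn^s_{\infty,p,q}(\rn)=B^{s,0}_{\infty,q}(\rn)$ is a classical Besov space; see
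\cite[Section 3.1]{t}.

\end{document}
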